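\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{microtype}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\Pfour}{\mathsf{P4}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{Knapsack in Mapping Class Groups is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lohrey and Zetzsche classified graph groups by the complexity of their knapsack
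problem and asked about automatic groups. We settle the case of mapping class
groups. For every orientable surface of finite type, solvability of systems of
exponent equations over the mapping class group is in $\NP$, and the solution
sets are effectively semilinear. Knapsack is $\NP$-complete for genus $g$ and
$p$ punctures whenever $3g-3+p\ge2$, and for braid groups on at least four
strands. Below these thresholds it is in $\LogCFL$. The lower bound holds for
integer exponents and already in the graph group of the path on four nodes,
which answers another question of Lohrey and Zetzsche.
\end{abstract}

\maketitle

\section{Introduction}

Myasnikov, Nikolaev, and Ushakov \cite{MNU} proposed to study knapsack in an
arbitrary finitely generated group $G$. Given $g_1,\ldots,g_k,g\in G$, one has to
decide whether $g_1^{x_1}\cdots g_k^{x_k}=g$ holds for some natural numbers
$x_1,\ldots,x_k$. Over $\Z$ this is a linear Diophantine equation. In general
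the problem can be undecidable, even in a nilpotent group of class two
\cite{KLZ}. Much of the work in this area asks in which groups such equations
still reduce to linear ones, and at what cost.

Among the groups of geometric origin, two large families are well understood.
For hyperbolic groups, knapsack is in $\mathsf{P}$ \cite{MNU}, and even in
$\LogCFL$ \cite{Loh}. For graph groups (right-angled Artin groups), and hence for
virtually special groups, it is in $\NP$ \cite{LZ16}. In \cite{LZ17}, Lohrey and
Zetzsche showed that knapsack in a graph group is complete for
$\mathsf{TC}^0$, $\LogCFL$, or $\NP$, depending on the graph. They closed by
asking about automatic groups, and Lohrey \cite{Loh} later singled out the braid
groups.

Mapping class groups of surfaces, which include the braid groups, are the
best-known automatic groups outside these two families \cite{Mos}. Every
virtually special group embeds in one of them \cite{Bri}. The methods for
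graph groups do not apply to them: from genus three on, they do not even
act geometrically on a CAT(0) space \cite{KL}. We have found no decision
procedure in the literature for knapsack in these groups.

\subsection*{Contributions.}
An \emph{exponent equation} is like a knapsack equation, but constants may occur
between the powers and variables may repeat. We prove the following.
\begin{enumerate}[label=(\roman*)]
\item Solvability of systems of exponent equations is in $\NP$ for every mapping
class group. The solution sets have computable semilinear representations in
which all numbers have polynomially many bits (Theorem~\ref{main}).
\item If the variables are distinct and every base is pseudo-Anosov or a Dehn
twist, then these numbers are polynomially bounded (Theorem~\ref{tame}).
\item For the surface of genus $g$ with $p$ punctures, knapsack is
$\NP$-complete if $3g-3+p\ge2$ and in $\LogCFL$ otherwise. For the braid group
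$B_m$ it is $\NP$-complete if $m\ge4$ and in $\LogCFL$ otherwise
(Theorem~\ref{classification}).
\item Knapsack with exponents in $\Z$ is $\NP$-complete for the graph group
$\dG(\Pfour)$ of the path on four nodes (Theorem~\ref{p4}). This was left open
in \cite{LZ17}.
\end{enumerate}
The main result is (i). It passes to finitely generated subgroups and direct
products. Hence it contains the upper bound for virtually special groups (for
inputs given by words), and it covers the fundamental groups of oriented
surface bundles over surfaces with fiber of genus at least two. By (i), the
first-order theory of $(\N,+)$ also remains decidable when exponent equations
over a mapping class group are allowed as atomic formulas. Throughout, the
surface is fixed and the polynomials depend on it.

\subsection*{Overview of the proofs.}
A fixed power of every mapping class is a product of short commuting
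\emph{basic} elements. These are powers of Dehn twists and partial pseudo-Anosov
classes that do not twist along their boundary. If we give each factor its own
variable, the original equation becomes an equation with basic bases together
with equalities between variables. So the task is to prove (ii) for basic bases,
in a form that can be certified in polynomial time.

High powers of finitely many basic elements generate a graph group
\cite{Kob,CLM,Run}. This suggests treating the large exponents inside a graph
group and the small ones as constants. However, the meaning of ``large'' depends
on the constants. Each time a small power becomes a constant the threshold goes
up, and iterating this does not give a polynomial bound.

We avoid the iteration by treating all powers at once. Each power in a solution
runs along an axis in the curve graph of a subsurface, and projection to this
axis defines a height function on the group. A solution is a closed path, so it
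crosses each level of each height function equally often in both directions.
Outside a polynomial number of levels, these crossings pair up powers that
cancel, and two such pairs can interleave only if they commute. Removing all
pairs leaves a polynomially bounded solution, from which the original one is
recovered by pumping. The certificate consists of the small solution and the
pairs. Checking it needs only the word problem.

For (iv), we keep the mechanism of \cite{LZ17} for copying a number in
$\dG(\Pfour)$, and we add a way to make binary choices with exponents of either sign.

\subsection*{Related work.}
Describing solutions by a small base vector and periods that each involve two
powers is an idea from the treatment of free products in \cite{LZ17}; see also
\cite{Loh,FLZ}. Bier and Bogopolski \cite{BB} bound the exponents of loxodromic
bases in acylindrically hyperbolic groups. In a mapping class group this concerns
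the pseudo-Anosov bases and leaves out the reducible ones, which are the source
of $\NP$-hardness. Our height functions are projections to axes in the style of
Bestvina, Bromberg, and Fujiwara \cite{BBF}. Their use as walls is close in spirit
to \cite{CLM} and to the cubical approximations of \cite{BHSflats}.

Coarse geometry alone cannot give our result. Bondarenko \cite{Bon} found
knapsack equations with non-semilinear solution sets in groups that are
quasi-isometric to a product of two free groups. Nor does the result extend from
products of cyclic subgroups to arbitrary subgroups, for which membership in
mapping class groups is undecidable; see \cite{Bri} and the recent work of
Kazachkov \cite{Kaz}.

\section{Knapsack and Exponent Equations}

Let $G$ be a group with a fixed finite generating set, and let $|g|$ be the word
length of $g$. An \emph{exponent equation} over $G$ has the form
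\begin{equation}\label{expeq}
v_0\,g_1^{\x_1}v_1\,g_2^{\x_2}v_2\cdots g_k^{\x_k}v_k=1 .
\end{equation}
The \emph{bases} $g_i$ and the \emph{constants} $v_i$ are given by words, and the
variables $\x_i$ need not be distinct. A \emph{system} is a finite set of such
equations, which may share variables. Its \emph{size} is the total length of all
words plus the number of powers. Solutions take values in $\N$.

\emph{Knapsack} is the solvability problem for a single equation
$g_1^{\x_1}\cdots g_k^{\x_k}=g$ with distinct variables. In \emph{integer-valued
knapsack} the variables range over $\Z$.

\begin{rem}\label{reductions}
Conjugating $g_i$ by $v_0\cdots v_{i-1}$ moves all constants in \eqref{expeq} to
the right end. So an exponent equation with distinct variables is a knapsack
instance of polynomial size. Integer-valued knapsack reduces to knapsack,
because $g^{\x}(g^{-1})^{\y}$ ranges over all powers of $g$. Upper bounds for all
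these problems pass to finitely generated subgroups, and lower bounds pass to
overgroups.
\end{rem}

For a finite set $P\subseteq\N^k$, let $P^\oplus$ be the set of its linear
combinations with coefficients in $\N$. A \emph{semilinear representation} of a
set writes it as a finite union of sets $y+P^\oplus$ with $y\in\N^k$. The
\emph{magnitude} of the representation is the largest entry of a vector
occurring in it. We write $e_i$ for the $i$-th unit vector and $[i,j]$ for an
interval of integers.

\section{Mapping Class Groups}\label{sec-mcg}

Our general reference is \cite{FM}. Surfaces are connected, oriented, and of
finite type, and they may have punctures and boundary. The \emph{mapping class
group} $\Mod(S)$ consists of the isotopy classes of orientation-preserving
homeomorphisms of $S$ that fix the boundary pointwise. For a disc with $m$
punctures this is the braid group $B_m$. If $S$ has genus $g$, has $p$ punctures,
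and has no boundary, we put $\xi(S)=3g-3+p$.

Every mapping class group embeds in that of a surface without boundary and with
$\xi\ge2$. If there is boundary, glue a one-holed surface of genus two to each
boundary component \cite[Section~3.6]{FM}. If there is none and $\xi\le1$, then
the group is virtually free and \cite{Bri} applies. We therefore fix a surface
$S$ without boundary and with $\xi(S)\ge2$, and we write $G=\Mod(S)$. The word
problem of $G$ can be solved in quadratic time \cite{Mos}. The Dehn twist about
a curve $\alpha$ is denoted by $T_\alpha$.

A \emph{domain} is the isotopy class of a connected essential subsurface that is
not a pair of pants. Annuli and $S$ itself are domains. We write $\partial Y$ for
the set of boundary curves of $Y$; for an annulus this is its core. Two distinct
domains are \emph{disjoint} if they have disjoint representatives. In particular,
a non-annular domain is disjoint from the annuli around its boundary curves. If two
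distinct domains are not disjoint, then either one is \emph{nested} in the other
or they \emph{overlap}.

A mapping class is \emph{supported on $Y$} if it has a representative that is the
identity outside $Y$. Classes supported on disjoint domains commute. If $Y$ is
not an annulus, then a class supported on $Y$ induces an element of $\Mod(Y)$,
where we regard the boundary components of $Y$ as punctures. This element is
trivial exactly if the class is a product of twists about curves of $\partial Y$.

Each domain $Y$ has a curve graph $\cC(Y)$ and a subsurface projection $\pi_Y$,
as defined by Masur and Minsky \cite{MM2}. We fix a complete clean marking $\mu$
and write $\pi_Y(g)$ for $\pi_Y(g\mu)$. If $Z$ overlaps $Y$ or is nested in $Y$,
then $\pi_Y(\partial Z)$ is non-empty. The expression $d_Y(\cdot,\cdot)$ denotes
the diameter of the union of two projections. The \emph{translation length} of
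an isometry $\varphi$ is $\tau=\lim_m d(o,\varphi^mo)/m$. It satisfies
$d(o,\varphi^mo)\ge\tau|m|$ for every point $o$.

We use the following known facts. They hold for a positive integer $\kappa$ and a finite
set $\cY$ of domains, which depend only on $S$, $\mu$, and the generating set.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Geodesic triangles in $\cC(Y)$ are $\kappa$-thin. Projections are
equivariant and have diameter at most $\kappa$. The set $\pi_Y(g)$ is non-empty,
and $d_Y(g,gv)\le\kappa|v|+\kappa$ \cite{MM1,MM2}.
\item\label{F2} If $Y$ and $Z$ overlap, then every $g\in G$ satisfies
$d_Y(g,\partial Z)\le\kappa$ or $d_Z(g,\partial Y)\le\kappa$. This is the
Behrstock inequality \cite{Beh}.
\item\label{F3} If $Z$ is nested in $Y$ and $d_Z(g,g')>\kappa$, then every geodesic
from $\pi_Y(g)$ to $\pi_Y(g')$ comes within distance $\kappa$ of
$\pi_Y(\partial Z)$. This is the bounded geodesic image theorem
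\cite[Theorem~3.1]{MM2}; for this form see \cite[Section~11]{BHS}.
\item\label{F4} If $d_Y(1,g)>\kappa$, then $Y=vY_0$ for some $Y_0\in\cY$ and
$v\in G$ with $|v|\le\kappa|g|$. For $Y_0\in\cY$ we have
$d_Z(1,\partial Y_0)\le\kappa$ whenever $\pi_Z(\partial Y_0)$ is non-empty.
\item\label{F5} Let $Y$ be non-annular. Pseudo-Anosov elements of $\Mod(Y)$ have
translation length at least $1/\kappa$ on $\cC(Y)$ \cite{MM1}. The action of
$\Mod(Y)$ is \emph{acylindrical} \cite{Bow}: for every $\varepsilon$ there are $R$
and $M$ such that at most $M$ elements move each of two given vertices at distance
at least $R$ by at most $\varepsilon$. (For the Farey graph both statements are
classical.)
\item\label{F6} Let $Z$ be an annulus with core $\alpha$. Every class $\varphi$
that fixes $\alpha$ and its two sides has a real \emph{twisting number}
$\tw_\alpha(\varphi)$. It is equivariant under conjugation and additive on
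commuting elements. We have $\tw_\alpha(T_\alpha)=1$, and $d_Z(g,\varphi g)$
differs from $|\tw_\alpha(\varphi)|$ by at most $\kappa$ for every $g$. Now let
$\varphi$ be supported on a domain $Y$ disjoint from $Z$. If
$\alpha\notin\partial Y$, then $\tw_\alpha(\varphi)=0$. If $\alpha\in\partial Y$ and
$\varphi$ is pseudo-Anosov on $Y$, then $\tw_\alpha(\varphi)$ is rational with
denominator at most $\kappa$.
\item\label{F7} For non-annular $Y$, the classes supported on $Y$ and the classes
supported on its complement form two finitely generated groups that commute with
each other. Their product has finite index in the stabilizer of $\partial Y$ and is
undistorted in $G$; see \cite[Theorem~6.12]{MM2} and \cite[Lemma~2.1]{BM}.
\end{enumerate}

Two of these deserve a comment. In \ref{F4}, the domain $Y$ supports a geodesic of
a hierarchy from $\mu$ to $g\mu$ \cite[Lemma~6.2]{MM2}. A resolution of this
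hierarchy is a path of markings of length $O(|g|)$ \cite[Theorem~6.10]{MM2}, and one
of these markings contains $\partial Y$. There are only finitely many orbits of
markings, which gives $\cY$. The second assertion holds because projection
distances are bounded in terms of intersection numbers.

In \ref{F6}, $\tw_\alpha(\varphi)$ is the limit of $1/m$ times the algebraic
intersection number of an arc in the annular cover with its image under $\varphi^m$
\cite[Section~2.4]{MM2}. If $\alpha\notin\partial Y$, then $\varphi$ fixes such an
arc. If $\alpha\in\partial Y$, then $\tw_\alpha(\varphi)$ is the sum of the
fractional Dehn twist coefficients \cite{HKM} at the one or two boundary
components of $Y$ parallel to $\alpha$. Their denominators divide the numbers of
prongs of the stable foliation there, which are bounded in terms of $S$.

\section{$\NP$-membership}

This section proves the main result.

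\begin{thm}\label{main}
Let $H$ be a finitely generated subgroup of a finite direct product of mapping
class groups. Then solvability of systems of exponent equations over $H$ is in
$\NP$. Moreover, there is a polynomial $q$ such that from a system of size $n$ one
can compute a semilinear representation of its solution set of magnitude at most
$2^{q(n)}$.
\end{thm}

Until Section~\ref{sec-algorithm} we work in the group $G=\Mod(S)$ of
Section~\ref{sec-mcg}. We first break the bases into pieces of the following kind.

\begin{defin}
A mapping class $f$ is \emph{basic with domain $Y$} if one of the following holds.
\begin{itemize}
\item $Y$ is an annulus with core $\alpha$, and $f$ is a non-zero power of $T_\alpha$.
\item $Y$ is not an annulus, $f$ is supported on $Y$ and pseudo-Anosov on $Y$, and
$\tw_\alpha(f)=0$ for all $\alpha\in\partial Y$.
\end{itemize}
\end{defin}

Conjugates and non-zero powers of basic elements are basic. By \ref{F5} and
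\ref{F6}, a basic element has translation length at least $1/\kappa$ on the
curve graph of its domain.

\begin{prop}\label{split}
There are an integer $N\ge1$ and a polynomial $q$ such that for every $g\in G$, the
power $g^N$ is a product of a bounded number of basic elements with pairwise
disjoint domains, each of length at most $q(|g|)$.
\end{prop}

To describe the solutions for basic bases, consider an expression
\begin{equation}\label{W}
W(x)=v_0f_1^{x_1}v_1\cdots f_k^{x_k}v_k\qquad(x\in\Z^k)
\end{equation}
and put
\[
u_i(x)=v_0f_1^{x_1}v_1\cdots f_{i-1}^{x_{i-1}}v_{i-1},\qquad
\gamma_i(x)=u_i(x)\,f_i\,u_i(x)^{-1}.
\]
A \emph{period} is a vector $ae_i+be_j$ with $i<j$ and $a,b\ge1$. Two periods
$ae_i+be_j$ and $a'e_{i'}+b'e_{j'}$ \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$. A set
$P$ of periods is \emph{compatible with $x$} if
\begin{itemize}
\item $\gamma_i(x)^a\gamma_j(x)^b=1$ for every period $ae_i+be_j$ in $P$, and
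\item $\gamma_i(x)^a$ commutes with $\gamma_{i'}(x)^{a'}$ whenever two periods
$ae_i+be_j$ and $a'e_{i'}+b'e_{j'}$ in $P$ cross.
\end{itemize}
The next lemma holds in every group and for arbitrary $f_i$.

\begin{lem}\label{pump}
Let $P$ be compatible with $x$, and let $x'-x$ be an integer linear combination of
elements of $P$. Then $W(x')=W(x)$, and $P$ is compatible with $x'$.
\end{lem}

\begin{proof}
By induction we may assume $x'=x\pm\sigma$ for one period $\sigma=ae_r+be_s$ in $P$.
Put $\zeta=\gamma_r(x)^{\pm a}=\gamma_s(x)^{\mp b}$. Then $u_l(x')=\zeta u_l(x)$ for
$r<l\le s$. For all other $l$ we have $u_l(x')=u_l(x)$, and likewise $W(x')=W(x)$.
Since $\zeta$ commutes with $\gamma_r(x)$ and $\gamma_s(x)$, we get
\[
\gamma_l(x')=\zeta\gamma_l(x)\zeta^{-1}\ \text{ if } r\le l\le s,\qquad
\gamma_l(x')=\gamma_l(x)\ \text{ if } l\le r\text{ or }l\ge s .
\]
Consider a period $a'e_i+b'e_j$ in $P$ and its two powers $\gamma_i(x)^{a'}$ and
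$\gamma_j(x)^{b'}$. Call the period \emph{inner} if $i,j\in[r,s]$, and \emph{outer}
if neither index is strictly between $r$ and $s$. In passing from $x$ to $x'$, both
powers of an inner period are conjugated by $\zeta$, and both powers of an outer
period are unchanged. Every other period crosses $\sigma$. Its powers commute with
$\zeta$, so both descriptions apply to it. Hence the first condition of
compatibility is preserved.

If two periods cross and one is inner, then the other is not outer, so the powers of
both are conjugated by $\zeta$. If neither is inner, then the powers of both are
unchanged. Hence the second condition is preserved as well.
\end{proof}

The heart of the proof is the following converse.

\begin{thm}\label{tame}
There is a polynomial $q$ with the following property. Let \eqref{W} have size $n$,
and let all $f_i$ be basic. For every $x\in\N^k$ with $W(x)=1$ there are $y\in\N^k$
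and a set $P$ of at most $k^2$ periods such that
\begin{itemize}
\item $W(y)=1$ and $P$ is compatible with $y$,
\item $x\in y+P^\oplus$, and
\item all entries of $y$ and of the periods in $P$ are at most $q(n)$.
\end{itemize}
In particular, the solution set has a semilinear representation of mag\-ni\-tude at
most $q(n)$.
\end{thm}

The last sentence follows from the others by Lemma~\ref{pump}.

In the proofs, $n$ bounds the lengths of the given elements. We call a quantity
\emph{small} if its absolute value is bounded by a polynomial in $n$ that depends
only on $S$, $\mu$, and the generating set. We write $a\approx b$ if $a-b$ is small.
Two vertices are \emph{close} if their distance is small.

\subsection{Splitting into basic elements}

\begin{proof}[Proof of Proposition~\ref{split}]
Let $|g|\le n$. By the Nielsen--Thurston classification \cite{Iva}, a power of $g$
with a fixed exponent is a product of classes supported on pairwise disjoint
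domains, each of which is a power of a twist or pseudo-Anosov on its domain. We
raise this product to the power $\kappa!$. By \ref{F6}, each pseudo-Anosov factor
$\varphi$ now has an integer twisting number at each boundary curve $\alpha$ of its
domain. Multiply $\varphi$ by the elements $T_\alpha^{-\tw_\alpha(\varphi)}$, add the
inverse twists as new factors, and merge twists about the same curve. This gives
$g^N=f_1\cdots f_r$, where $N$ is independent of $g$ and the $f_i$ are basic with
pairwise disjoint domains $Y_i$. The number $r$ is bounded in terms of $S$.

It remains to bound $|f_i|$. If $Y_i$ is not an annulus, then $g^N$ acts on
$\cC(Y_i)$ as $f_i$ does. If $f_i=T_\alpha^e$, then $\tw_\alpha(g^N)=e$, because the
other factors have twisting number zero. In both cases $d_{Y_i}(1,g^{Nm})>\kappa$
for some $m$ bounded in terms of $\kappa$. By \ref{F4}, $Y_i=vY_0$ with $Y_0\in\cY$
and $|v|$ small. In particular, the twists about the curves of $\partial Y_i$ have
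small length.

If $f_i=T_\alpha^e$, then $e=\tw_\alpha(g^N)$ is small by \ref{F1} and \ref{F6}, so
$|f_i|$ is small. Otherwise we apply \ref{F7} to $Y_0$ and $v^{-1}g^Nv$ and conjugate
back. This yields $g^N=\varphi\psi$, where $\varphi$ is supported on $Y_i$, $\psi$ is
supported on the complement, and $|\varphi|$ is small. Since $\varphi$ and $f_i$
induce the same element of $\Mod(Y_i)$, we have
\[
f_i=\varphi\prod_{\alpha\in\partial Y_i}T_\alpha^{e_\alpha}.
\]
Comparing twisting numbers gives $e_\alpha=-\tw_\alpha(\varphi)$, which is small.
Hence $|f_i|$ is small.
\end{proof}

\subsection{Lines and heights}

A \emph{line} is a pair $\ell=(u,f)$, where $u\in G$ is arbitrary and $f$ is basic
with $|f|\le n$. Its \emph{points} are the elements $\ell(m)=uf^m$ for $m\in\Z$. Its
\emph{translation} is the basic element $\gamma_\ell=ufu^{-1}$, and its \emph{domain}
$Y$ is the domain of $\gamma_\ell$. Two lines are \emph{parallel} if their
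translations have a common non-zero power. This is an equivalence relation. It is
essential that no estimate below depends on $|u|$.

Choose a vertex $o_0\in\pi_Y(u)$ and put $o_m=\gamma_\ell^mo_0\in\pi_Y(\ell(m))$. The
\emph{height} $h_\ell(z)$ of a vertex $z$ of $\cC(Y)$ is the least $m$ for which
$d(z,o_m)$ is minimal. For $g\in G$, let $h_\ell(g)$ be the least height of a vertex of
$\pi_Y(g)$. We define $h_\ell(\partial Z)$ in the same way. The following
proposition collects all the geometry needed for Theorem~\ref{tame}.

\begin{prop}\label{heights}
There is a polynomially bounded integer $D=D(n)\ge1$ such that the following holds for all lines
$\ell,\ell'$ and all $g\in G$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $h_\ell(\gamma_\ell g)=h_\ell(g)+1$, and
$|h_\ell(gv)-h_\ell(g)|\le D$ whenever $|v|\le n$.
\item\label{H2} If $\ell$ and $\ell'$ are parallel, then they have the same domain, and
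$\gamma_\ell^a=\gamma_{\ell'}^b$ for some $a,b$ with $0<|a|,|b|\le D$. Otherwise the
values of $h_\ell$ on the points of $\ell'$ differ by at most $D$.
\item\label{H3} If $\ell$ and $\ell'$ are not parallel and their domains are not
disjoint, then
\[
|h_\ell(g)-h_\ell(\ell'(0))|\le D\quad\text{or}\quad
|h_{\ell'}(g)-h_{\ell'}(\ell(0))|\le D .
\]
\end{enumerate}
\end{prop}

We need three lemmas. The first concerns the curve graph of the line's own domain.

\begin{lem}\label{orbit}
Let $\ell$ be a line with domain $Y$, let $\tau$ be the translation length of
$\gamma_\ell$ on $\cC(Y)$, and let $z,z'$ be vertices of $\cC(Y)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tau$ is small, and $d(o_m,o_{m'})\approx\tau|m-m'|$. For $m\le m'$, every geodesic
from $o_m$ to $o_{m'}$ has small Hausdorff distance from $\{o_m,\ldots,o_{m'}\}$.
\item If $z$ and $z'$ are close, then $h_\ell(z)\approx h_\ell(z')$.
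\item The height of every vertex on a geodesic from $z$ to $z'$ lies between
$h_\ell(z)$ and $h_\ell(z')$, up to a small error.
\item If $|h_\ell(z)-h_\ell(z')|$ exceeds a suitable polynomial, then every geodesic from
$z$ to $z'$ passes close to each $o_m$ with $m$ between $h_\ell(z)$ and $h_\ell(z')$.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{F1} we have
\[
|m-m'|/\kappa\le\tau|m-m'|\le d(o_m,o_{m'})\le(\kappa n+\kappa)|m-m'| .
\]
So the orbit is a quasi-geodesic with small constants. The bound in the Morse lemma is
polynomial in these constants \cite{GS}, which gives a small bound $Q$ for the
Hausdorff distance in (a). The sequence $d(o_0,o_m)-2Q$ is then superadditive, so
$d(o_0,o_m)\le\tau m+2Q$ for $m\ge0$. This proves (a).

Let $p$ and $p'$ be any nearest orbit points to $z$ and $z'$, and consider a geodesic
quadrilateral $z,p,p',z'$. Each side lies within $2\kappa$ of the other three. Every
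vertex of $[z,p]$ has $p$ as a nearest orbit point. So a vertex of $[p,p']$ within
$2\kappa$ of $[z,p]$ is close to $p$, and similarly for $p'$. Therefore $[p,p']$ lies
within $2\kappa$ of $[z,z']$, except for two end segments of small length. Together with
(a), this gives (b) and (d). For $z=z'$ it shows that all nearest orbit points to a
vertex have nearly the same index. Finally, a vertex of $[z,z']$ is close to $[z,p]$,
$[p,p']$, or $[p',z']$, and (c) follows from (a) and (b).
\end{proof}

\begin{lem}\label{other}
Let $\ell$ be a line with domain $Y$, and let $Z\ne Y$ be a domain.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The union of the sets $\pi_Z(\ell(m))$ has small diameter.
\item If $Y$ overlaps $Z$ or is nested in $Z$, then $d_Z(\ell(m),\partial Y)$ is small for all $m$.
\item If $Z$ is nested in $Y$ and $|h_\ell(g)-h_\ell(\partial Z)|$ exceeds a suitable
polynomial, then $d_Z(g,\ell(0))$ is small.
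\end{enumerate}
\end{lem}

\begin{proof}
By equivariance we may assume $\ell=(1,f)$.

\medskip\noindent
\emph{Case 1: $Y$ and $Z$ are disjoint.} If $Z$ is not an annulus, then $f$ acts trivially
on $\cC(Z)$. If $Z$ is an annulus with core $\alpha$, then $\tw_\alpha(f^m)=0$ for all
$m$, by \ref{F6} or because $f$ is basic. In both cases $d_Z(1,f^m)\le\kappa$.

\medskip\noindent
\emph{Case 2: $Y$ overlaps $Z$ or is nested in $Z$.} We have $d_Y(1,f^m)>\kappa$ for
$m=\kappa^2+1$. By \ref{F4}, $Y=vY_0$ with $Y_0\in\cY$ and $|v|$ small. By \ref{F1} and
\ref{F4}, $d_{Z'}(1,\partial Y)$ is then small for every domain $Z'$ to which $\partial Y$
projects. Since $f$ fixes $Y$, we have
$d_Z(f^m,\partial Y)=d_{f^{-m}Z}(1,\partial Y)$ for all $m$. This proves (b), and hence
(a) in this case.

\medskip\noindent
\emph{Case 3: $Z$ is nested in $Y$.} Put $m_0=h_\ell(\partial Z)$. By
Lemma~\ref{orbit}(b),(c), there is a small $R$ with the following property. If $g$ and
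$g'$ both have height above $m_0+R$, or both below $m_0-R$, then geodesics from
$\pi_Y(g)$ to $\pi_Y(g')$ stay farther than $\kappa$ from $\pi_Y(\partial Z)$. In this
situation $d_Z(g,g')\le\kappa$ by \ref{F3}.

Since $h_\ell(f^m)\approx m$, the line $\ell$ consists of two rays, each with a
projection of bounded diameter, and a small number of points between them. Consecutive
points have close projections by \ref{F1}, so (a) holds. For (c), take
$g'=f^{h_\ell(g)}$ and use (a).
\end{proof}

The third lemma makes acylindricity quantitative. A stronger version is known; see
\cite[Section~5]{DGO}.

\begin{lem}\label{acyl}
There is a constant $\kappa'$ with the following property. If $Y$ is a non-annular
domain, $\varepsilon\ge1$, and $z,z'$ are vertices of $\cC(Y)$ with
$d(z,z')\ge\kappa'\varepsilon$, then at most $\kappa'\varepsilon^2$ elements of $\Mod(Y)$
move both $z$ and $z'$ by at most $\varepsilon$.
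\end{lem}

\begin{proof}
Take integers $R$ and $M$ from \ref{F5} for the displacement $4\kappa+2$. They can be chosen
independently of $Y$, because there are finitely many types of domains. On a geodesic
$[z,z']$, choose vertices $p,p'$ at distance $R$ from each other and at distance more than
$\varepsilon+2\kappa$ from both ends. Suppose $\varphi$ moves $z$ and $z'$ by at most
$\varepsilon$. By thinness of quadrilaterals, $\varphi p$ is within $2\kappa+1$ of a vertex
of $[z,z']$, and the distance of this vertex from $z$ differs from $d(z,p)$ by at most
$\varepsilon+2\kappa+1$. The same holds for $p'$. So there are $O(\varepsilon^2)$
possibilities for this pair of vertices. If $\varphi$ and $\psi$ give the same pair, then
$\varphi^{-1}\psi$ moves $p$ and $p'$ by at most $4\kappa+2$. Hence each pair arises from at
most $M$ elements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{heights}]
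The first part of \ref{H1} holds by definition. The second follows from \ref{F1} and
Lemma~\ref{orbit}(b). Let $Y,\gamma,\tau,o_m$ belong to $\ell$, and let
$Y',\gamma',\tau',o'_m$ belong to $\ell'$.

\medskip\noindent
\emph{Proof of \ref{H2}.} If the lines are parallel, then $h_\ell$ is unbounded on $\ell'$
by \ref{H1}. So it suffices to prove the following: if $h_\ell$ varies on $\ell'$ by more
than a suitable polynomial, then $Y=Y'$ and $\gamma^a=\gamma'^{\,b}$ with small non-zero
$a,b$. The equality $Y=Y'$ follows from Lemmas~\ref{other}(a) and~\ref{orbit}(b). If $Y$ is
an annulus, then $\gamma$ and $\gamma'$ are powers of the same twist with the small
exponents $\pm\tau$ and $\pm\tau'$, and we are done. Assume that $Y$ is not an annulus.

Apply Lemma~\ref{orbit}(d) for $\ell$ to two vertices $o'_m$ whose heights are far apart,
and then Lemma~\ref{orbit}(a) for $\ell'$. We obtain a long segment of the orbit $(o_m)$
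whose endpoints are close to the orbit $(o'_m)$. Geodesics with close endpoints stay close.
So after shifting the indices, and inverting $\gamma'$ if necessary,
Lemma~\ref{orbit}(a) shows that
\[
L(t)=o_{\lfloor t/\tau\rfloor}\quad\text{is close to}\quad
L'(t)=o'_{\lfloor t/\tau'\rfloor}\qquad\text{for }0\le t\le 2T .
\]
Here $T$ can be made larger than any prescribed polynomial by raising the bound on the
variation of $h_\ell$. The bound on the distances does not depend on this choice.

For an integer $j$ with $0\le j\tau'\le T$, put $a_j=\lfloor j\tau'/\tau\rfloor$ and
$\varphi_j=\gamma^{-a_j}\gamma'^{\,j}$. For $t\in\{0,T\}$, consecutive terms in the list
\[
\gamma'^{\,j}L(t),\quad\gamma'^{\,j}L'(t),\quad L'(t+j\tau'),\quad L(t+j\tau'),\quad
\gamma^{a_j}L(t)
\]
are close. Thus $\varphi_j$ moves $L(0)$ and $L(T)$ by at most some small $\varepsilon\ge1$,
which is independent of $j$ and $T$. Put $B=\lceil\kappa'\varepsilon^2\rceil$. Choose the
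polynomial for $T$ so large that $T\ge B\tau'$ and
$d(L(0),L(T))\ge\kappa'\varepsilon$. By Lemma~\ref{acyl}, two of
$\varphi_0,\ldots,\varphi_B$ agree in $\Mod(Y)$. Hence $\gamma^a=\gamma'^{\,b}$ in $\Mod(Y)$,
where $a$ and $b$ are small and $b\ne0$. Since $\gamma'$ is pseudo-Anosov on $Y$, we also
have $a\neq0$.

In $G$ this means
$\gamma'^{\,b}=\gamma^a\prod_{\alpha\in\partial Y}T_\alpha^{e_\alpha}$. The factors on the
right commute, and $\tw_\alpha(\gamma)=\tw_\alpha(\gamma')=0$. So all $e_\alpha$ vanish, and
$\gamma^a=\gamma'^{\,b}$ holds in $G$.

\medskip\noindent
\emph{Proof of \ref{H3}.} Suppose first that $Y$ and $Y'$ overlap. By \ref{F2} and symmetry,
we may assume $d_Y(g,\partial Y')\le\kappa$. Lemma~\ref{other}(b) for $\ell'$ then shows that
$d_Y(g,\ell'(0))$ is small. Hence $h_\ell(g)\approx h_\ell(\ell'(0))$.

Next, suppose that one domain is nested in the other, say $Y'$ in $Y$. By
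Lemma~\ref{other}(b) for $\ell'$, we have $h_\ell(\ell'(0))\approx h_\ell(\partial Y')$. If
$h_\ell(g)$ differs from this value by more than a suitable polynomial, then
$d_{Y'}(g,\ell(0))$ is small by Lemma~\ref{other}(c). Hence
$h_{\ell'}(g)\approx h_{\ell'}(\ell(0))$.

Finally, suppose $Y=Y'$. Take $z\in\pi_Y(g)$ and put $z'=o'_{h_{\ell'}(z)}$. By \ref{H2},
$h_\ell(z')\approx h_\ell(\ell'(0))$. If $h_\ell(g)$ differs from this value by more than a
suitable polynomial, then a geodesic from $z$ to $z'$ passes close to some $o_m$, by
Lemma~\ref{orbit}(d). Both ends of this geodesic have the same height for $\ell'$. So
Lemma~\ref{orbit}(b),(c) for $\ell'$ gives $h_{\ell'}(g)\approx h_{\ell'}(o_m)$, and
$h_{\ell'}(o_m)\approx h_{\ell'}(\ell(0))$ by \ref{H2}.
\end{proof}

\subsection{Bounds on solutions}

We now prove Theorem~\ref{tame}. Fix $x\in\N^k$ with $W(x)=1$. Let $\ell_i$ be the line
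$(u_i(x),f_i)$, whose translation is $\gamma_i=\gamma_i(x)$. The solution describes a closed
path with \emph{corners}
\[
w_0=1,\qquad w_{2i-1}=\ell_i(0),\quad w_{2i}=\ell_i(x_i)\quad(i\in[1,k]),\qquad w_{2k+1}=1 .
\]
We have $w_{2i+1}=w_{2i}v_i$ for $i\in[0,k]$. We call the step from $w_{2i-1}$ to $w_{2i}$
\emph{block $i$}.

Parallelism of the lines $\ell_i$ partitions $[1,k]$ into \emph{classes}. For each class $C$,
choose one of its lines, and denote it by $\ell_C$, its translation by $\gamma_C$, and its
height function by $h_C$. For $i\in C$, property \ref{H2} gives $\gamma_i^b=\gamma_C^a$ with
$0<|a|,b\le D$. The \emph{slope} of block $i$ is $s_i=a/b$, so that $1/D\le|s_i|\le D$. Put
$E=2D^2$. We claim that
\begin{equation}\label{slope}
|h_C(w_{2i})-h_C(w_{2i-1})-s_ix_i|\le E\qquad(i\in C).
\end{equation}
Indeed, write $x_i=mb+r$ with $0\le r<b$. By \ref{H1},
$h_C(w_{2i})=ma+h_C(\ell_i(r))$. The last term differs from $h_C(\ell_i(0))$ by at most
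$D^2$, and $|ma-s_ix_i|\le D$.

\subsection*{Walls and excursions}
A \emph{wall} is a pair $(C,t)$ of a class $C$ and an integer $t$ such that
$|h_C(w_r)-t|>E$ for all $r\in[0,2k+1]$. For each class, all but at most $(2k+2)(2E+1)$
integers $t$ give a wall. A wall divides the indices $r$ into two \emph{sides}, according to
whether $h_C(w_r)$ is above or below $t$. An \emph{excursion} of the wall is a maximal interval
of indices on the side that does not contain $0$.

\begin{lem}\label{excursion}
Every excursion of a wall $(C,t)$ has the form $[2i,2j-1]$, where $i<j$ belong to $C$ and
$s_is_j<0$.
\end{lem}

\begin{proof}
If two consecutive corners lie on different sides, then their heights differ by more than
$2E$. By \ref{H1} and \ref{H2}, they are the ends of a block $i\in C$. By \eqref{slope}, this
block crosses the level $t$ upwards if $s_i>0$ and downwards if $s_i<0$. An excursion contains
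neither $0$ nor $2k+1$. So it is entered by a block of $C$ and left by a later block of $C$, in
opposite directions.
\end{proof}

\begin{lem}\label{crossing}
Let $[2i,2j-1]$ be an excursion of $(C,t)$, and let $[2i',2j'-1]$ be an excursion of $(C',t')$.
If $i<i'<j<j'$, then $\gamma_i$ and $\gamma_{i'}$ commute.
\end{lem}

\begin{proof}
Consider the four indices $0$, $2i'-1$, $2i'$, and $2j$. The first wall separates $2i'-1$ and
$2i'$ from $0$ and $2j$. The second wall separates $2i'$ and $2j$ from $0$ and $2i'-1$. Thus
each side of the first wall meets each side of the second. This is impossible for two levels
of the same function, so $C\ne C'$.

Both $\ell_C(0)$ and $\ell_{C'}(0)$ are corners. By what we just saw, there is a corner $w$
that is separated from $\ell_{C'}(0)$ by the first wall and from $\ell_C(0)$ by the second.
Then
\[
|h_C(w)-h_C(\ell_{C'}(0))|>D\quad\text{and}\quad|h_{C'}(w)-h_{C'}(\ell_C(0))|>D .
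\]
By \ref{H3}, the domains of $\ell_C$ and $\ell_{C'}$ are disjoint. By \ref{H2}, these are the
domains of $\gamma_i$ and $\gamma_{i'}$, which therefore commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
For $i<j$, let $\nu_{ij}=\nu_{ji}$ be the number of walls that have $[2i,2j-1]$ as an
excursion. Suppose $\nu_{ij}>0$. By Lemma~\ref{excursion}, the lines $\ell_i$ and $\ell_j$ are
parallel. By \ref{H2}, $\gamma_i^a\gamma_j^b=1$ for some $a,b$ with $0<a,|b|\le D$. Comparing
suitable powers with $\gamma_C$, where $C$ is the class of $i$ and $j$, gives $as_i+bs_j=0$. Since
$s_is_j<0$, we have $b>0$. Put
\[
\sigma_{ij}=ae_i+be_j,\qquad\omega_{ij}=a|s_i|=b|s_j|\le D^2,\qquad
m_{ij}=\lfloor\nu_{ij}/\omega_{ij}\rfloor .
\]
Let $P$ be the set of these periods $\sigma_{ij}$. By Lemma~\ref{crossing}, $P$ is compatible
with $x$. Define
\[
y=x-\sum_{\sigma_{ij}\in P}m_{ij}\sigma_{ij}.
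\]
By Lemma~\ref{pump}, $W(y)=1$ and $P$ is compatible with $y$. It remains to show that each $y_i$
is non-negative and small.

Let $i\in C$ and $\nu_i=\sum_{j\ne i}\nu_{ij}$. Each wall $(C,t)$ that separates the ends of
block $i$ has exactly one excursion that is entered or left by this block. So $\nu_i$ is the
number of these walls. Their levels lie between $h_C(w_{2i-1})$ and $h_C(w_{2i})$, at distance
more than $E$ from both. Together with \eqref{slope}, this yields
\[
0\le|s_i|x_i-\nu_i\le E+1+(2k+2)(2E+1).
\]
The number $|s_i|(x_i-y_i)$ arises from $\nu_i$ by rounding each non-zero summand $\nu_{ij}$
down to a multiple of $\omega_{ij}$. Hence it lies between $\nu_i-kD^2$ and $\nu_i$. Since
$|s_i|\ge1/D$, we conclude that
\[
0\le y_i\le D\bigl(E+1+(2k+2)(2E+1)+kD^2\bigr).
\]
As $k\le n$, this bound is polynomial in $n$.
\end{proof}

\subsection{The algorithm}\label{sec-algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
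By Remark~\ref{reductions}, we may assume that $H$ is a direct product of groups as in
Section~\ref{sec-mcg}. Projecting to the factors, we obtain a system with the same solutions in
which each equation is over a single factor. Proposition~\ref{split} remains true when $N$ is
replaced by a multiple, so we can use one $N$ for all factors. The algorithm has four steps. The
polynomial bounds on its guesses are those of Proposition~\ref{split} and Theorem~\ref{tame}.
\begin{enumerate}[label=(\arabic*)]
\item For each variable $\x$, guess a remainder $r\in[0,N-1]$ and substitute $\x=N\x'+r$. Each
power $g^{\x}$ becomes $g^r(g^N)^{\x'}$.
\item For each base $g$, guess a bounded number of words $f_1,\ldots,f_s$ of polynomial length.
Check that they commute and that their product is $g^N$. Replace $(g^N)^{\x'}$ by
$f_1^{\x'}\cdots f_s^{\x'}$.
\item Regard each resulting equation as an expression $W$ of the form \eqref{W}, with one
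coordinate for each power. Guess a vector $y\in\N^k$ and a set $P$ of at most $k^2$ periods, all
with polynomially bounded entries. Check that $W(y)=1$ and that $P$ is compatible with $y$.
\item Form a system of linear equations over $\N$ as follows. For each $W$, introduce fresh
variables $\mathsf{t}_\sigma$ for $\sigma\in P$. If the $i$-th power of $W$ has the exponent $\x'$,
add the equation $\x'=y_i+\sum_{\sigma\in P}\mathsf{t}_\sigma\sigma_i$. Accept if this system is
solvable.
\end{enumerate}
The checks in (2) and (3) are polynomially many instances of the word problem, each of
polynomial length. Step (4) is in $\NP$ \cite{Pap}. So the algorithm runs in nondeterministic
polynomial time.

For any guesses that pass the checks, Lemma~\ref{pump} shows that every solution of the linear
system gives a solution of the input. This does not require the $f_i$ to be basic, so the
algorithm need not verify that they are. Conversely, by Proposition~\ref{split} and
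Theorem~\ref{tame}, every solution of the input arises in this way from suitable guesses.

Thus the solution set is a finite union, over all successful guesses, of images of solution
sets of linear systems under the substitution in (1). Each of these systems has polynomial size.
Its solution set is generated by its minimal solutions together with the minimal non-zero
solutions of the homogeneous system. These have exponentially bounded entries \cite{Pot} and can be found by
exhaustive search. This gives the semilinear representation.
\end{proof}

\begin{rem}
Since $wT_\alpha w^{-1}=T_{w\alpha}$, the condition that
$g_1^{\x_1}\cdots g_k^{\x_k}$ maps a curve $\alpha$ to a curve $\beta$ is an exponent equation
with repeated variables. So Theorem~\ref{main} also applies to orbit problems for curves, when the
curves are specified by words for their twists.
\end{rem}

\section{$\NP$-completeness}

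Let
\[
\dG(\Pfour)=\langle a,b,c,d\mid ab=ba,\ bc=cb,\ cd=dc\rangle .
\]
Knapsack for this group is $\NP$-hard \cite{LZ17}, but the proof given there needs non-negative
exponents. We remove this restriction.

\begin{thm}\label{p4}
Integer-valued knapsack for $\dG(\Pfour)$ is $\NP$-complete.
\end{thm}

\begin{proof}
The upper bound follows from \cite{LZ16} and Remark~\ref{reductions}. For the lower bound we
use simultaneous incongruences. Given pairs $(r_i,m_i)$ for $i\in[1,s]$ in unary, with $m_i\ge2$,
we ask for an integer $M$ such that $M\not\equiv r_i\pmod{m_i}$ for all $i$. This problem is
$\NP$-hard \cite{SM}. To encode a 3SAT instance, assign one of the first primes to each Boolean
variable and forbid all residues other than $0$ and $1$ modulo this prime. For each clause,
forbid the falsifying residue modulo the product of its primes.

Kim and Koberda \cite[Theorem~1.8]{KK} showed that the graph group of every finite forest embeds
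in $K=\dG(\Pfour)$. In particular, $K*F_2$ embeds in $K$, where $F_2$ is free of rank two. The
group $F_2$ contains a free family $z_1,z_2,\ldots$ with $|z_j|=O(j)$. We may therefore work in
$K*\langle z_1\rangle*\langle z_2\rangle*\cdots$.

A \emph{switch} is an expression $(bc\,z)^{\x}z^{\y}$, where the letter $z=z_j$ and the variables
$\x,\y$ are used nowhere else. Let $K'$ be the free product of all factors other than
$\langle z\rangle$. If an equation containing the switch holds, then the value of the switch lies
in $K'$, because the rest of the equation does. By the normal form in $K'*\langle z\rangle$, this
happens only for $(\x,\y)=(0,0)$ and $(\x,\y)=(1,-1)$. The corresponding values are $1$ and $bc$.

Let $X_i$ be the product of $(bc)^{r_i+1}((bc)^{m_i})^{\x_i}$ and $m_i-2$ switches. When each
switch takes the value $1$ or $bc$, the possible values of $X_i$ are exactly the elements
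$(bc)^{M_i}$ with $M_i\not\equiv r_i\pmod{m_i}$. Following \cite{LZ17}, which builds on
\cite{AH}, we force the $M_i$ to agree by the equation
\begin{equation}\label{copy}
\prod_{i=1}^s(aX_id)=b^{\y_0}\Bigl(\prod_{i=1}^{s-1}ad\,(bc)^{\y_i}\Bigr)ad\,c^{\y_s}.
\end{equation}
If $M$ satisfies all incongruences, then $M_i=\y_i=M$ gives a solution, since
$a(bc)^Md=b^Mad\,c^M$.

Conversely, in a solution of \eqref{copy} we have $X_i=(bc)^{M_i}$ as above. Retract $K$ onto the
free group on $b$ and $d$. This gives
$b^{M_1}d\cdots b^{M_s}d=b^{\y_0}d\cdots b^{\y_{s-1}}d$, so $M_i=\y_{i-1}$. Retracting onto the free
group on $a$ and $c$ gives $M_i=\y_i$ in the same way. Hence all $M_i$ are equal, and their common
value satisfies all incongruences. The variables of \eqref{copy} are distinct, so
Remark~\ref{reductions} turns it into an instance of integer-valued knapsack.
\end{proof}

\begin{thm}\label{classification}
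Let $G$ be $\Mod(S)$ for a surface $S$ without boundary, or a braid group $B_m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\xi(S)\ge2$, or $m\ge4$, then knapsack, integer-valued knapsack, and solvability of
systems of exponent equations for $G$ are $\NP$-complete.
\item If $S$ is the torus, the once-punctured torus, or the four-punctured sphere, or if $m=3$,
then knapsack for $G$ is $\LogCFL$-complete.
\end{enumerate}
In all remaining cases $G$ is finite or cyclic, and knapsack is in $\LogCFL$.
\end{thm}

\begin{proof}
For (i), the upper bounds follow from Theorem~\ref{main}. For the lower bounds, it suffices by
Theorem~\ref{p4} and Remark~\ref{reductions} to embed $\dG(\Pfour)$ in $G$. By Koberda's theorem
\cite{Kob}, high powers of the twists about finitely many distinct curves generate the graph group
of their disjointness graph. In a disc with four punctures in a row, take the round curves that
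enclose the sets of punctures
\[
\{2,3\},\quad\{1,2,3\},\quad\{1,2\},\quad\{3,4\}.
\]
Their disjointness graph is $\Pfour$. This covers $B_m$ for $m\ge4$ and all surfaces that contain an
essential five-holed sphere. Every other surface with $\xi\ge2$ contains an essential two-holed
torus, whose curve graph is isomorphic to that of the five-holed sphere \cite{Luo}.

The mapping class groups in (ii) are virtually free. The group $B_3$ embeds in
$\mathrm{PSL}_2(\Z)\times\Z$, by the quotient map modulo its center and the exponent sum. Knapsack is
in $\LogCFL$ for hyperbolic groups and for their direct products with $\Z$ \cite{Loh}, which also
covers the finite and cyclic groups. All groups in (ii) contain $F_2$, for which knapsack is
$\LogCFL$-hard \cite{LZ17}.
\end{proof}

\section{Open problems}

For graph groups, knapsack stays in $\NP$ when the input words are given by straight-line programs
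\cite{LZ16}. Our method does not give this for mapping class groups. It does allow constants that are
powers with binary exponents, since these only add linear equations in the last step of the algorithm.
Can the triviality of a product of such powers be decided in deterministic polynomial time?

Our algorithm is for a fixed surface. The exponent $N$ and the constant $\kappa$ grow with the
surface, and we do not know the complexity of knapsack when the surface, or the number of strands, is
part of the input.

The upper bound uses only a polynomial-time word problem, the splitting in
Proposition~\ref{split}, and the heights in Proposition~\ref{heights}. The example of \cite{Bon} shows
that not every automatic group has these properties. It would be interesting to know whether a version
of them holds in $\mathrm{Out}(F_m)$, and whether knapsack is decidable there.

\end{document}
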